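\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalised Lyapunov exponents beyond every effective mobility edge
of a one-dimensional band-limited Gaussian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle in a weak one-dimensional Gaussian potential with no
Fourier components above $2k_c$. For every wavevector $k>k_c$ and every
$q>0$ we prove that the $q$-th moment of the wave amplitude grows at the rate
$q(q+2)\lambda/2$, to leading order in the disorder strength $\eps$, and we
compute $\lambda$. For $(n-1)k_c\le k<nk_c$ it is an explicit multiple of
$\eps^{2n}$, with one exception: at $k=2k_c$ it is proportional to
$\eps^{6}\ln(1/\eps)$. The known quartic law is the case $q=n=2$. The proof
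controls all remainders and needs no finite correlation length.
\end{abstract}

{PACS numbers: 72.15.Rn, 73.20.Jc, 05.40.-a}

\medskip

Spatial correlations can greatly weaken Anderson localisation in one
dimension~\cite{Mou98,Izr99,Izr12}. In the Born approximation, the inverse
localisation length at wavevector $k$ is proportional to the power spectrum
of the potential at $2k$. A spectrum that ends at $2k_c$ therefore produces an
effective mobility edge at $k_c$, and such edges matter in experiments with
microwaves and cold atoms~\cite{Kuh00,Bil08}. Tessieri~\cite{Tes02} went past
the Born approximation for the exponent $\lambda$ that governs the mean square
of the wavefunction. Truncating a cumulant expansion at fourth order in the
disorder strength $\eps$, he found for Gaussian disorder that
$\lambda\propto\eps^4$ when $k_c<k<2k_c$, and that this term disappears above
$2k_c$. The typical (almost sure) exponent was later expanded to the same
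order~\cite{Gur09,Lug09}, with the same outcome in the Gaussian case, and
those works inferred a cascade of further edges at the multiples of $k_c$.
Recently, power counting of the self-energy has given laws $\eps^{2n}$ for
lattices with stealthy disorder~\cite{Van25}, and stealthy arrays of point
scatterers have been treated to fourth order~\cite{Yua26}. The growth rates of
other moments are called generalised Lyapunov exponents. They depend on a
single parameter for weak uncorrelated disorder~\cite{And80,Tex20}, and have
been studied numerically and in limiting regimes for correlated Gaussian
potentials~\cite{Gur11}.

To our knowledge, the published work does not determine $\lambda$ for
$k\ge 2k_c$, nor the full dependence on the order of the moment beyond the
first edge. Moreover, the expansions come without error bounds. This is a real
difficulty, for two reasons. Moments are dominated by rare samples, so they
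cannot be read off from the typical exponent. In addition, a band-limited
potential is an entire function, fixed by its values on any interval, so
distant regions are never independent. The purpose of this paper is to
establish the leading behaviour of all positive moments at every $k>k_c$,
including the higher edges themselves.

We use units in which the Schr\"odinger equation reads
\begin{equation}
-\psi''(x)+\eps U(x)\psi(x)=k^2\psi(x).
\label{mod}
\end{equation}
The potential is a stationary Gaussian process with zero mean and correlator
\[
\chi_2(x)=\av{U(x)U(0)}=\int S(p)\,e^{ipx}\,\frac{dp}{2\pi}.
\]
We assume that the power spectrum $S$ is bounded, vanishes for
$|p|>b=2k_c$, and exceeds a positive constant near $p=0$. We fix $k>k_c$ and
define the integer $n\ge2$ by
\[
(n-1)k_c\le k<nk_c .
\]
When equality holds, which forces $n\ge3$, we say that $k$ is an edge. Only
in this case do we also require $S$ to be smooth on $[-b,b]$. Jumps at $\pm b$
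are allowed, and $S(b)$ denotes the value inside the band.

Let $\Psi=(k\psi,\psi')$, with a fixed real initial value $\Psi(0)\neq0$. The
generalised Lyapunov exponent is
\begin{equation}
\Lambda(q)=\lim_{x\to\infty}\frac1x\ln\av{|\Psi(x)|^q},
\label{gle}
\end{equation}
and the exponent of~\cite{Tes02} is $\lambda=\Lambda(2)/4$. We do not assume
that the limit exists: every statement below holds for both the upper and the
lower limit. We shall prove that, \emph{for each $q>0$, as $\eps\to0$,}
\begin{align}
\Lambda(q)&=\frac{q(q+2)}{2}\,\bigl[c_n(k)+o(1)\bigr]\,\eps^{2n}
&&(k\ne2k_c),\label{main}\\
\Lambda(q)&=\frac{q(q+2)}{2}
\left[\frac{S(0)S(b)^2}{8\pi^2b^8}+o(1)\right]\eps^6\ln\frac1\eps
&&(k=2k_c).\label{mainlog}
\end{align}
The coefficient is
\begin{equation}
c_n(k)=\frac{1}{8k^2\,n!}\int_{p_1+\dots+p_n=2k}
T_n^2\,\prod_{i=1}^nS(p_i)\;\frac{dp_1\cdots dp_{n-1}}{(2\pi)^{n-1}},
\label{cn}
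\end{equation}
where the amplitude of $n$-fold backscattering is a sum over permutations,
\[
T_n=\sum_{\varpi}\prod_{i=1}^{n-1}
\frac{1}{k^2-(k-p_{\varpi(1)}-\dots-p_{\varpi(i)})^2}.
\]
In~(\ref{cn}) each $p_i$ is at least $2k-(n-1)b\ge0$, so all terms of $T_n$
are positive. Hence $c_n>0$ if $S$ is positive inside the band. Away from the
edges $T_n$ is bounded. At an edge any two $p_i$ add up to at least $b$, so
$T_n=O(1/p)$ with $p=\min p_i$, and the volume element is of order
$p^{n-2}dp$. Thus $c_n(k)$ is finite for all $k\ne2k_c$.

The proof has four steps. We remove the non-resonant scattering by a change of
variables, and then compute the reflection from a segment slightly longer than
$\eps^{-2}$. Next we combine the segments for a slightly modified potential,
in which forward scattering supplies independent random phases. Finally we
show that the modification is harmless. Constants $C,c>0$ and those implied by
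$O(\cdot)$ never depend on $\eps$, on the position or on the sample length.

\medskip

The first step is a finite version of the elimination of non-resonant terms
familiar from quasi-periodic problems~\cite{Din75}. Fix $0<\Delta<b/2$, with
$\Delta<2k-(n-1)b$ if $k$ is not an edge. Let $0\le\zeta\le1$ be smooth, equal
to one near the origin and supported in $(-\Delta,\Delta)$. Let $G$ be a
Schwartz function with Fourier transform
$[1-\zeta(p+2k)]/[i(p+2k)]$ for $|p|\le nb$. For a real function $u$ with
frequencies in $[-b,b]$, define
\[
m_1=G*u,\qquad \eta_j=\sum_{i=1}^{j-1}m_im_{j-i},\qquad
m_j=-G*\eta_j\quad(2\le j<n),
\]
with $m_j=0$ for $j\ge n$, and put $m=ik+\sum_j\eps^jm_j$. The frequencies of
$\eta_j$ lie in $[-jb,jb]$. It follows that the defect in the Riccati equation
is
\begin{equation}
\rho=m'+m^2+k^2-\eps u=\eps^{n-1}\xi+\sum_{j=n}^{2n-2}\eps^j\eta_j .
\label{rho}
\end{equation}
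Here $\xi=0$ unless $k$ is an edge, in which case $\xi$ is $\eta_{n-1}$
filtered by $\zeta(p+2k)$. Let $\psi$ be a real solution for the potential
$u$. Wherever $\omega=\im m>0$, differentiation shows that
$z=(\psi'-\bar m\psi)/\sqrt\omega$ obeys exactly
\begin{equation}
z'=i\Omega z+\beta\bar z,\qquad
\Omega=\omega+\frac{\re\rho}{2\omega},\qquad
\beta=\frac{\bar\rho}{2i\omega}.
\label{zeq}
\end{equation}

We measure the size of $u$ near a point, and on an interval $I$ with
$|I|\ge1$, by
\[
M_u(x)^2=\int\frac{u(y)^2\,dy}{(1+|x-y|)^{100n}},\qquad
\|u\|_I^2=\int_IM_u^2 .
\]
Then $\sup_IM_u\le C\|u\|_I$, and $|u|\le CM_u$ because $u$ is band-limited.
Suppose that $M_u\le\eps^{-2/3}$ on $I$, so that $m=ik+o(1)$ there.
Integrating from the left end $x_0$ of $I$, we set
\[
\Theta(x)=\int_{x_0}^x\Omega,\qquad
J(x)=\int_{x_0}^x\bar\beta e^{2i\Theta},\qquad
s=\sup_I|J|,\qquad A=\int_I|\beta| .
\]
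If the condition on $M_u$ fails we put $J=s=0$. When necessary we write
$s_I[u]$, and $J_I[u]$, $\Theta_I[u]$ for the values at the right end.

The solution of~(\ref{zeq}) has the form
\begin{equation}
z(x)=\alpha\,\bigl(z(x_0)+r\,\bar z(x_0)\bigr),\qquad
|\alpha|^2(1-|r|^2)=1 .
\label{transfer}
\end{equation}
The quantity $Y=e^{2i\Theta}\bar\alpha\bar r/\alpha$ satisfies
$Y'=J'-\bar J'Y^2$ and $(\ln\alpha-i\Theta)'=\bar J'Y$. If $As<1/4$, a
continuity argument gives $|Y|\le2s$ throughout $I$. Therefore
\begin{equation}
|r|\le2s,\qquad |r|=|J|+O(As^2),\qquad
\alpha=e^{i\Theta}\,[1+O(As)].
\label{born}
\end{equation}

We also need the dependence on $u$. All kernels are Schwartz functions, and
every term of~(\ref{rho}) has degree at least two in $\eps u$. Hence
$|\beta|\le C\eps^2M_u^2$. For two potentials $u$ and $u+h$ that satisfy the
condition on $M$, the values of $\beta$ differ by at most
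$C\eps^2(M_u+M_h)M_h$ and those of $\Omega$ by at most $C\eps M_h$. Estimating
the effect of the change of $\Theta$ by an integration by parts, we obtain
\begin{equation}
\begin{gathered}
A\le C\eps^2\|u\|_I^2,\\
\sup_I\bigl|J[u+h]-J[u]\bigr|\le
C\Bigl(\eps^2\|u\|_I+\eps^2\|h\|_I+\eps|I|^{1/2}s_I[u]\Bigr)\|h\|_I .
\end{gathered}
\label{lip}
\end{equation}

\medskip

In the second step we take $u=U$ and introduce the lengths
\[
\ell_0=\eps^{-2-a},\qquad \ell=\eps^{-2-12a},\qquad a=10^{-3}.
\]
Let $I$ start at the origin and have one of these lengths, and put
$\tau=\eps^2|I|$. We write $X\prec Z$, or $X=O_\prec(Z)$, if for every
$\delta>0$ the probability that $|X|>\eps^{-\delta}Z$ is smaller than any
power of $\eps$. For instance, $\sup_IM_U\prec1$. The variables to which we
apply such bounds have moments bounded by powers of $1/\eps$, so the
exceptional events do not affect their mean squares.

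By a local polynomial we mean a finite sum of processes
$\int K(t_1,\dots,t_d)\prod_iU(x+t_i)\,dt$ with Schwartz kernels. This class
contains $m_j$, $\eta_j$ and $\xi$. It is closed under products and under
decomposition into Wick-ordered terms; we refer to~\cite{Jan97} for Wick
calculus. A Wick term of order $d\ge1$, with symmetrised frequency kernel
$\hat K$, has the bounded power spectrum
\begin{equation}
d!\int_{p_1+\dots+p_d=p}|\hat K|^2\prod_iS(p_i)\,
\frac{dp_1\cdots dp_{d-1}}{(2\pi)^{d-1}} .
\label{spec}
\end{equation}
Its integral against a plane wave over a length $t$ thus has mean square
$O(t)$. By hypercontractivity~\cite{Jan97}, each $L^j$ norm of a Gaussian
polynomial of fixed degree is at most a constant times its $L^2$ norm. Define
\[
[f]=\sup_I|f|+\sup_{x,y\in I}|x-y|^{-1/2}\Bigl|\int_x^yf\Bigr| .
\]
A union bound over integer $x,y$ gives, for every local polynomial $P$,
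\begin{equation}
[P-\av P]\prec1,\qquad [Pe^{2ikx}]\prec1 .
\label{poly}
\end{equation}
We combine this with the borderline case of Young's
estimate~\cite{You36},
\begin{equation}
\Bigl|\int_0^xf\,\bigl(F-F(0)\bigr)\Bigr|\le C\,[f]\,[F']\,|I|\ln|I|
\qquad(x\in I).
\label{young}
\end{equation}
To prove it, freeze $F$ at the left ends of a dyadic partition of $[0,x]$.
Each refinement changes the integral by at most $[f][F']|I|$, and the same
quantity bounds the remaining error once the mesh is below one.

Using a smooth filter, we split $2\im m_1=\nu+\varphi'$, where $\nu$ and
$\varphi$ are real linear local polynomials and $\nu$ has frequencies in
$[-b/2,b/2]$. The power spectrum of $\nu$ satisfies $S_\nu(0)=S(0)/k^2$.
Expansion of $\Omega$ gives
\[
2\Theta=2kx+\eps\varphi(x)-\eps\varphi(0)+\vartheta,\qquad
\vartheta'=\eps\nu+\eps^2\Omega_2+O_\prec(\eps^3),
\]
with a local polynomial $\Omega_2$. The Gaussian part of this phase is
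$\vartheta_0(x)=\int_0^x(\eps\nu+\eps^2\av{\Omega_2})$. By~(\ref{poly}),
\[
[\vartheta'],\,[\vartheta_0']\prec\eps\tau^{1/2},\qquad
[\vartheta'-\vartheta_0']\prec\eps^2\tau^{1/2},\qquad
\sup_I|\vartheta-\vartheta_0|\prec\eps\tau .
\]
Consequently $[(e^{i\vartheta}-e^{i\vartheta_0})']\prec\eps^2\tau^{3/2}$,
and~(\ref{young}) yields, uniformly in $x\in I$,
\begin{equation}
\int_0^xfe^{i\vartheta}\prec[f]\,\eps^{-1}\tau^{3/2},\qquad
\int_0^xf\,(e^{i\vartheta}-e^{i\vartheta_0})\prec[f]\,\tau^{5/2}.
\label{osc}
\end{equation}

We apply these bounds to the expansion
\begin{gather*}
J'=\frac{ie^{-i\eps\varphi(0)}}{2k}
\Bigl(\eps^{n-1}\xi+\eps^nQ+\eps^{n+1}P+O_\prec(\eps^{n+2})\Bigr)
e^{2ikx+i\vartheta},\\
Q=\eta_n+\xi\,(i\varphi-k^{-1}\im m_1),
\end{gather*}
where $P$ is a local polynomial. The last two terms contribute
$O_\prec(\eps^n\tau^{3/2})$ to $J$. Let $Q_n$ be the Wick term of order $n$ in
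$Q$. The rest of $Q$ has frequencies $|p|\le(n-2)b$, so it equals $R'+2ikR$
with $R=G*(Q-Q_n)$. Since $[R\vartheta'e^{2ikx}]\prec\eps\tau^{1/2}$, an
integration by parts shows that it contributes $O_\prec(\eps^n\tau^2)$.

At an edge we must also handle $\xi$. This is a pure Wick term of order
$n-1$, and it involves only frequencies of $U$ in $[-b,-b+\Delta]$. It is
therefore independent of $\nu$. By~(\ref{spec}), its shifted spectrum
$\mathcal S(p)=S_\xi(p-2k)$ is supported in $[0,\Delta]$. For $p\ge0$ it equals
$p^{n-2}$ times a smooth function, which is bounded uniformly in $\Delta$. Let
$\mu$ be the stationary solution of $\mu'+(2ik+\eps^2)\mu=\xi$. Then
\[
\av{|\mu|^2}=\int\frac{\mathcal S(p)}{p^2+\eps^4}\,\frac{dp}{2\pi}
=O\Bigl(\ln\frac1\eps\Bigr),\qquad \sup_I|\mu|\prec1 .
\]
Consider the Wick decomposition of $\mu P$, for a local polynomial $P$ of zero
mean. The terms without contractions have spectrum $O(\av{|\mu|^2})$, because
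that of $P$ is bounded. The others have kernels $O(\ln(1/\eps))$, because the
kernel of $\mu$ is at most $C/(\eps^2+|2k+\sum p_i|)$ and some $p_i$ is
integrated. The argument for~(\ref{poly}) thus gives
$[\mu Pe^{2ikx}]\prec1$, whence
\[
[\mu(\eps^2-i\vartheta_0')e^{2ikx}]\prec\eps\tau^{1/2},\qquad
[\mu(\vartheta'-\vartheta_0')e^{2ikx}]\prec\eps^2\tau^{1/2}.
\]
We insert these bounds and~(\ref{osc}) in the identity
\[
\int_0^x\xi e^{2ikt+i\vartheta}dt=\mu e^{2ikt+i\vartheta}\Big|_0^x
+\int_0^x\mu\,(\eps^2-i\vartheta')\,e^{2ikt+i\vartheta}dt
\]
and in its analogue for $\vartheta_0$. The left side is found to be
$O_\prec(\tau^2)$, and it changes by $O_\prec(1)$ when $\vartheta_0$ replaces
$\vartheta$. In all cases we have therefore shown that
\begin{gather}
s_I[U]\prec\eps^{n-1}\tau^2,\label{sbound}\\
|J_I[U]|=\frac1{2k}\Bigl|\int_I(\eps^{n-1}\xi+\eps^nQ_n)\,
e^{2ikx+i\vartheta_0}dx\Bigr|+O_\prec(\eps^{n-1}).\label{Jmain}
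\end{gather}
For $|I|=\ell$ the last error is small compared with
$\eps^n\ell^{1/2}=\eps^{n-1-6a}$.

The phase in~(\ref{Jmain}) is Gaussian, so the mean squares can be computed.
Put
\[
W(t)=\av{e^{i\vartheta_0(t)}}
=e^{i\eps^2\av{\Omega_2}t-\eps^2\Sigma(t)/2},\qquad
\Sigma(t)=\int S_\nu(p)\,\frac{1-\cos pt}{\pi p^2}\,dp .
\]
Inserting $e^{i\vartheta_0(x)-i\vartheta_0(y)}$ in the average of a polynomial
is equivalent to multiplying by $W(x-y)$ and shifting $U(t)$ by
$i\eps\int_y^x\av{U(t)\nu(t')}dt'$. In frequency space one sees that this
shift is at most $C\eps\int_{-b}^b\min(\ell,1/|p|)\,dp=O(\eps\ln\ell)$. Apply
this to $Q_n(x)\bar Q_n(y)$. A term with $j$ pairings between the two factors
contains $2(n-j)$ shifts and $j$ translates of $\chi_2(x-y)$. As $\chi_2$ is
bounded and square integrable, the integral of these translates over
$|x-y|\le\ell$ is absolutely bounded by $C\ell$, $C\ell^{1/2}$ and $C$ for
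$j=0$, $j=1$ and $j\ge2$, respectively. Since $n\ge2$, all terms with $j<n$
tend to zero. For $j=n$ dominated convergence applies, and we get
\begin{equation}
\frac1\ell\Bigl\langle\Bigl|\int_0^\ell Q_ne^{2ikx+i\vartheta_0}dx\Bigr|^2
\Bigr\rangle\longrightarrow S_{Q_n}(-2k).
\label{varQ}
\end{equation}

To identify the limit we need the kernel of $\eta_n$. Take $\eps=1$ and
$u=\sum_{i=1}^nt_ie^{-ip_ix}$, with $p_i>0$, $\sum p_i=2k$ and formal
parameters obeying $t_i^2=0$. The Born series that starts from $e^{ikx}$,
stopped at order $n-1$, satisfies
\[
\psi''+(k^2-u)\psi=-t_1\cdots t_n\,T_n\,e^{-ikx}.
\]
Hence $\psi'/\psi$ obeys our recursion for the $m_j$, without the cutoff
$\zeta$, at all orders below $n$. Its term of order $n$ is proportional to
$e^{-2ikx}$ and drops out of the Riccati equation. Therefore
$\eta_n=-t_1\cdots t_nT_ne^{-2ikx}$, and the symmetrised kernel is $-T_n/n!$.
Away from the edges, (\ref{spec}) now gives $S_{Q_n}(-2k)=8k^2c_n$.

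At an edge with $n\ge4$ the same value is reached as $\Delta\to0$. Indeed, all
terms of the recursion for the kernel of $\eta_n$ have the same sign, and the
cutoff multiplies them by factors in $[0,1]$ that tend to one almost
everywhere. The remaining part of $Q_n$ has spectrum $O(\av{|\xi|^2})$, which
tends to zero with $\Delta$.

For the term containing $\xi$, let
$\chi_\xi(t)=\int\mathcal S(p)e^{ipt}dp/2\pi$. This function is
$O(|t|^{1-n})$, and its integral is $\mathcal S(0)=0$. Independence of $\xi$
and $\vartheta_0$ gives
\begin{equation}
\frac1\ell\Bigl\langle\Bigl|\int_0^\ell\xi e^{2ikx+i\vartheta_0}dx\Bigr|^2
\Bigr\rangle=\int\chi_\xi(t)\,\bigl\{(1-|t|/\ell)_+W(t)-1\bigr\}\,dt .
\label{varxi}
\end{equation}
The factor in braces is $O(\min(1,\eps^2|t|))$. If $n\ge4$, then $t\chi_\xi$
is integrable, with integral zero. By dominated convergence,
(\ref{varxi}) divided by $\eps^2$ tends to
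\[
-\frac12\int\chi_\xi\Sigma\,dt
=\int\frac{\mathcal S(p)S_\nu(p)}{p^2}\,\frac{dp}{2\pi}=O(\Delta^{n-3}),
\]
which vanishes with $\Delta$. If $n=3$, so that $k=b$, we have instead
\[
\chi_\xi(t)=-\frac{\mathcal S'(0+)}{2\pi t^2}+O(|t|^{-3}),\qquad
\mathcal S'(0+)=\frac{S(b)^2}{\pi b^4},
\]
since the kernel of $\eta_2$ equals $-b^{-2}$ at $p_1=p_2=-b$. The remainder,
and the ranges $|t|<1$ and $|t|>\eps^{-2}$, contribute $O(\eps^2)$. In the
intermediate range the even part of the braces is
$-\eps^2\Sigma(t)/2-|t|/\ell+O(\eps^4t^2)$, and
$\Sigma(t)/|t|\to S(0)/k^2$ at large $|t|$. Thus~(\ref{varxi}) equals
\[
\Bigl[\frac{S(0)S(b)^2}{\pi^2b^6}+o(1)\Bigr]\eps^2\ln\frac1\eps .
\]

We summarise the second step in terms of
\begin{equation}
\gamma=\frac{1}{2\ell}\av{|J_{[0,\ell]}[U]|^2}.
\label{gamma}
\end{equation}
By~(\ref{Jmain})--(\ref{varxi}) and the triangle inequality in mean square,
$\gamma/\eps^{2n}\to c_n$ away from the edges. At $k=2k_c$, the ratio of
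$\gamma$ to $\eps^6\ln(1/\eps)$ tends to $S(0)S(b)^2/(8\pi^2b^8)$. At the
higher edges the upper and lower limits of $\gamma/\eps^{2n}$ tend to $c_n$ as
$\Delta\to0$. Since $\Lambda(q)$ does not depend on $\Delta$, it remains to
prove that $\Lambda(q)=q(q+2)\gamma/2+o(\gamma+\eps^{2n})$ at fixed $\Delta$.

\medskip

The third step justifies the random-phase rule of~\cite{And80} for a modified
potential. It uses the classical devices of alternating short and long blocks
and of a telescoping correction to the increments. Divide the half-line into
cells $I_j=D_j\cup B_j$, $j\ge0$, each made of an interval $D_j$ of length
$\ell_0$ followed by an interval $B_j$ of length $\ell$. Let
$L=N(\ell_0+\ell)$.

Choose a non-zero Schwartz function $\phi\ge0$ with $2|\hat\phi|^2\le S$. We
can then write $U=\phi*\mathcal W_1+\phi*\mathcal W_2+U_3$, where the white
noises $\mathcal W_1,\mathcal W_2$ and the Gaussian process $U_3$ are
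independent. Let $\iota_j$ be the indicator of the middle third of $D_j$,
normalised in $L^2$. For $0\le j\le N$ set
\[
g_j=\int\iota_j\mathcal W_1,\quad e_j=\phi*\iota_j,\quad
V=U-\sum_jg_je_j,\quad \tilde U=V+\sum_jg_je_j\mathbf 1_{D_j}.
\]
The $g_j$ are standard normal variables, independent of each other and of the
band-limited process $V$. In the modified potential $\tilde U$, the variable
$g_j$ acts only inside $D_j$. We call a quantity negligible if it is
$O(\eps^{20n})$. Outside $D_j$ and at its ends, $M_{e_j}(x)$ is at most $C$
times the distance to the centre of $D_j$ raised to the power $-50n$. Hence
$\|U-V\|_{B_j}$ and $\|U-V-g_je_j\|_{D_j}$ have negligible moments.

Consider any band-limited $u$ in the role of $V$. At the ends of the intervals
$D_j$ and $B_j$ we define $z$ by means of $m[u]$, replaced by $ik$ whenever
$|m[u]-ik|>k/2$. Then $|z|$ and $|\Psi|$ are always comparable. Let
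$(\alpha_0,r_0)$ describe, as in~(\ref{transfer}), the passage through $D_j$
in the potential $u+ge_j$, and let $(\alpha_1,r_1)$ describe the passage
through $B_j$ in the potential $u$. A passage multiplies $|z|$ by
$|\alpha||1+rw|$, where $w=\bar z/z$, and transforms $w$ into
$(\bar\alpha/\alpha)(w+\bar r)/(1+rw)$.

Write $\av{\cdot}_g$ for the average over a standard normal $g$, and put
$\kappa_j=\av{r_0}_g$. With $z_j,w_j$ the values at the left end of $I_j$,
define
\[
X_j=\ln|z_{j+1}/z_j|-\re(\kappa_jw_j)+\re(\kappa_{j+1}w_{j+1}).
\]
This is a function of $u$, $g$ and $w_j$. Let $f_j^+(u)$ and $f_j^-(u)$ be the
maximum and the minimum of $\ln\av{e^{qX_j}}_g$ over $|w_j|=1$. Since
$|\kappa_j|\le1$, the solution $\tilde\Psi$ for $\tilde U$ satisfies
$\ln|\tilde\Psi(L)|=\sum_{j<N}X_j+O(1)$. Integrating over
$g_{N-1},\dots,g_0$ in turn, we find
\begin{equation}
c\,\bigl\langle e^{\sum_jf_j^-(V)}\bigr\rangle\le\av{|\tilde\Psi(L)|^q}\le
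C\,\bigl\langle e^{\sum_jf_j^+(V)}\bigr\rangle .
\label{sandwich}
\end{equation}
For any potential $u$, even a complex one, the Schr\"odinger equation implies
\begin{equation}
\bigl|(\ln|\Psi|)'\bigr|\le\eps|u|/(2k).
\label{gron}
\end{equation}
We thus have the crude bounds
\begin{equation}
|X_j|\le C+C\eps\ell^{1/2}(\|u\|_{I_j}+|g|),\qquad
|f_j^\pm(u)|\le C\eps^2\ell+C\eps\ell^{1/2}\|u\|_{I_j}.
\label{crude}
\end{equation}

To control rare samples, we need precise values of $f_j^\pm$ on a large
neighbourhood of the typical ones. Write $\|\cdot\|_j$ for the norm on
$I_j\cup I_{j+1}$, and let $H=\eps^{-0.6}$. Let $\mathcal G_j$ be the event
that $M_U\le\eps^{-a}$ on $I_j\cup I_{j+1}$, that $\|U-V\|_j\le\eps^{-a}$, and
that $s_I[U]\le\eps^{0.97}$ for $I=D_j,B_j,D_{j+1}$. By~(\ref{sbound}), it
fails with probability smaller than any power of $\eps$.

On $\mathcal G_j$ consider the ball $\|u-U\|_j\le CH$. We apply~(\ref{lip})
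first at its centre, and then at an arbitrary point of it. For the three
intervals and throughout the ball, this gives
\begin{equation}
s\le\eps^{0.36},\qquad As\le\eps^{1/3},\qquad
\sup_I\bigl|J[u_1]-J[u_2]\bigr|\le\eps^{1/3}\|u_1-u_2\|_I .
\label{ball}
\end{equation}
Here we used $A\le C\eps^{-14a}$ on $B_j$. On $D_j$ and $D_{j+1}$ we have
$A\le C\eps^{-3a}$.

Now let $u=V+h$, where $h$ is band-limited and $\|h\|_j\le H$. For $|g|>H$,
(\ref{crude}) gives $|X_j|=o(g^2)$, so these values contribute negligibly to
every average over $g$. For $|g|\le H$ the potential $u+ge_j$ lies in the
ball, and $m[u+ge_j]-m[u]$ is negligible at the ends of $D_j$.
Thus~(\ref{born}) applies to both passages, up to negligible errors.

The phase $\Theta(g)=\Theta_{D_j}[u+ge_j]$ varies rapidly with $g$. Indeed,
\[
\partial_g\Omega=\eps\im m_1[e_j]+O(\eps^2M_{u+ge_j}M_{e_j}),\qquad
\partial_g^i\Omega=O(\eps^iM_{e_j}^i)\quad(i\ge2).
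\]
Since $\int m_1[e_j]=\hat\phi(0)(\ell_0/3)^{1/2}/(2ik)$, it follows that
\[
\Theta'(g)=-\frac{\hat\phi(0)}{2\sqrt3\,k}\,\eps^{-a/2}+o(1),\qquad
\Theta^{(i)}(g)=O(\eps^2)\quad(i\ge2).
\]
By repeated integration by parts, the Gaussian integrals of $e^{-2i\Theta}$
and $e^{-4i\Theta}$ over $|g|\le H$ are negligible.

Introduce the error parameter
\[
d(u)=\eps^{20n}+\eps^{-3a}\Bigl\langle\bigl(s_{D_j}[u+ge_j]^2+
s_{D_{j+1}}[u+ge_{j+1}]^2\bigr)\mathbf 1_{|g|\le H}\Bigr\rangle_g^{1/2}.
\]
By~(\ref{born}), the value of $w$ at the start of $B_j$ is
$w_*=e^{-2i\Theta(g)}w_j+O(\eps^{-3a}s_{D_j}+\eps^{20n})$. Therefore
$\av{w_*}_g$ and $\av{w_*^2}_g$ are $O(d)$, and so are $\kappa_j$,
$\kappa_{j+1}$ and $\av{|r_0|^2}_g^{1/2}$. As $\alpha_1$ does not depend on
$g$, we also have $\av{w_{j+1}}_g=O(d+|r_1|)$. For $|g|\le H$, expansion of
the logarithms gives
\begin{align*}
X_j={}&\re\bigl[(r_0-\kappa_j)w_j+r_1w_*+\kappa_{j+1}w_{j+1}\bigr]\\
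&+\tfrac12|r_1|^2-\tfrac12\re(r_1^2w_*^2)+O(|r_0|^2+|r_1|^3).
\end{align*}
Both $\av{X_j}_g$ and $\av{X_j^2}_g$ thus equal $|r_1|^2/2$ up to
$O(d^2+d|r_1|+|r_1|^3)$, and this error also bounds $\av{|X_j|^3}_g$. Hence
\begin{equation}
f_j^\pm(u)=\frac{q(q+2)}4\,|r_1|^2+O(d^2+d|r_1|+|r_1|^3).
\label{fpm}
\end{equation}

Let $J_j=J_{B_j}[U]$. By~(\ref{born}) and~(\ref{ball}), both $d(u)$ and
$|r_1|-|J_j|$ are $O(E_j+\eps^{0.33}\|h\|_j)$, where
\[
E_j=d(V)+\eps^{1/3}s_{B_j}[U]+\|U-V\|_{B_j}.
\]
The pair $(V,g)$ has the law of $(V,g_j)$, and $V+g_je_j$ differs negligibly
from $U$ on $D_j$. The same holds for $j+1$. Thus~(\ref{lip})
and~(\ref{sbound}) give
$\av{E_j^2}\le\eps^{2n-2-11a}=\eps^a\eps^{2n}\ell$. Inserting these bounds
in~(\ref{fpm}), we obtain on $\mathcal G_j$, for $\|h\|_j\le H$,
\begin{equation}
\Bigl|f_j^\pm(V+h)-\frac{q(q+2)}4|J_j|^2\Bigr|\le
C\bigl(\eps^{a/2}|J_j|^2+\eps^{-a/2}E_j^2+\eps^{0.6}\|h\|_j^2\bigr).
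\label{cell}
\end{equation}
The first two terms on the right have mean $o(\eps^{2n}\ell)$.

For the left side of~(\ref{sandwich}) we use Jensen's inequality, together
with~(\ref{cell}) for $h=0$ and with~(\ref{crude}) outside $\mathcal G_j$. For
the right side we use Talagrand's transport inequality~\cite{Tal96,Fey04}, in
the dual manner of~\cite{Bob99}. The inequality states that a law with
relative entropy $\mathcal H$ with respect to that of a Gaussian process $V$
can be realised as $V+h$, where the random shift satisfies
$\av{\|h\|_{\rm CM}^2}\le2\mathcal H$ in the Cameron--Martin norm. Applied to
the law tilted by $e^F$, it gives
\[
\ln\av{e^{F(V)}}\le\bigl\langle F(V+h)-\tfrac12\|h\|_{\rm CM}^2\bigr\rangle .
\]
The covariance of $V$ is dominated by that of $U$. So $h$ has frequencies in
$[-b,b]$, and $\sum_j\|h\|_j^2\le C\int h^2\le C\|h\|_{\rm CM}^2$. It follows
that
\[
\ln\bigl\langle e^{\sum_jf_j^+(V)}\bigr\rangle\le
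\sum_j\bigl\langle f_j^+(V+h)-c\|h\|_j^2\bigr\rangle ,
\]
and the cells can now be treated one at a time. We adjoin independent $g_j$ to
this coupling, so that $U$ and $\mathcal G_j$ are defined.

On $\mathcal G_j$, if $\|h\|_j\le H$, the negative term absorbs the last error
in~(\ref{cell}). On $\mathcal G_j$, if $\|h\|_j>H$, the summand is negative
by~(\ref{crude}). Outside $\mathcal G_j$ it is at most
$C\eps^2\ell+C\eps\ell^{1/2}\|V\|_{I_j}$ for every $h$, and its contribution
is negligible. Recalling~(\ref{gamma}), we conclude that
\begin{equation}
\ln\av{|\tilde\Psi(L)|^q}=
L\Bigl[\frac{q(q+2)}2\,\gamma+o(\eps^{2n})\Bigr]+O(1),
\label{ideal}
\end{equation}
uniformly in $N$.

\medskip

The last step is the return from $\tilde U$ to $U$. Their difference is tiny,
but its effect could be amplified over a long sample. We exclude this by
adding a weak absorption, whose cost is controlled by convexity.
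Complexification and convexity were used for typical exponents of
quasi-periodic systems by Herman and Avila~\cite{Her83,Avi15}.

Let $v=c_0\,\phi*\mathbf 1_{[-1,L+1]}$, with $c_0$ chosen so that
$1\le v\le C$ on $[0,L]$. Projecting $\mathcal W_2$ on
$\mathbf 1_{[-1,L+1]}$, we can write either potential as $tv$ plus a process
independent of $t$. Here $t$ is a centred Gaussian variable with inverse
variance $K_L=c_0^2(L+2)$. Let $\Phi_q(y)$ be the value of
$\ln\av{|\Psi(L)|^q}$ for the potential $U+iyv$, and define $\tilde\Phi_q(y)$
in the same way for $\tilde U$.

The vector $\Psi(L)$ is an entire function of $t$. Hence
$|\Psi(L)|^q\,|e^{-K_Lt^2/2}|$ has a subharmonic logarithm in the complex
$t$ plane. This property survives integration over real translations of $t$
and averaging over the other variables. The result depends only on $y=\im t$,
so $\Phi_q(y)+K_Ly^2/2$ is convex. It is also even, because $\Psi(0)$ is real.
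The same holds for $\tilde\Phi_q$.

The Gaussian quadratic form $\mathcal Q=\sum_jg_j^2+\|U\|_{[0,L]}^2$ has
bounded operator norm and trace $O(L)$. Therefore
\begin{equation}
\av{e^{\delta\mathcal Q}}\le e^{C\delta L}\qquad(0\le\delta\le c).
\label{quad}
\end{equation}
Together with~(\ref{gron}), this shows that $\Phi_q$ and $\tilde\Phi_q$ are
$O(L)$ for $|y|\le1$. Convexity and evenness now give
\begin{equation}
|\Phi_q(y)-\Phi_q(0)|+|\tilde\Phi_q(y)-\tilde\Phi_q(0)|\le CLy
\qquad(0\le y\le1).
\label{convex}
\end{equation}

We take $y=\eps^{3n}$ and interpolate through the potentials
$U+\theta(\tilde U-U)+iyv$, $0\le\theta\le1$. Since
$\im(\psi'\bar\psi)(L)=\eps y\int_0^Lv|\psi|^2\ge0$, the number
$\mathcal D=\psi'(L)+ik\psi(L)$ satisfies
$|\Psi(L)|^2\le|\mathcal D|^2\le2|\Psi(L)|^2$. Variation of constants gives
\[
\partial_\theta\ln\mathcal D=\eps\int_0^L(\tilde U-U)(x)\,\Gamma(x,x)\,dx .
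\]
Here $\Gamma$ is the Green function with the real boundary condition of $\psi$
at $0$ and the condition $\psi'+ik\psi=0$ at $L$. Multiplying the equation for
$\Gamma(\cdot,x)$ by its conjugate, integrating and taking the imaginary part,
we get
\[
\eps y\int_0^L|\Gamma(x',x)|^2dx'\le|\Gamma(x,x)| .
\]
Let $Z(x)=1+\sup_{|x'-x|\le1}(|U|+|\tilde U|)$. The function
$\Gamma(\cdot,x)$ solves the homogeneous equation on an interval of length
$cZ^{-1/2}$ adjoining $x$, and is nearly affine there. Hence
$|\Gamma(x,x)|^2\le CZ\int|\Gamma(x',x)|^2dx'$, and so
$|\Gamma(x,x)|\le CZ/(\eps y)$.

If $x_j$ is the centre of $D_j$, then
$|\tilde U-U|\le C\eps^{20n}\sum_j|g_j|(1+|x-x_j|)^{-2}$. It follows that the
values of $\ln|\Psi(L)|$ at $\theta=0$ and $\theta=1$ differ by at most
$C+C\eps^{17n}(L+\mathcal Q)$. For any fixed $\varsigma>1$, H\"older's
inequality, (\ref{quad}) and~(\ref{convex}) then yield
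\[
\varsigma\,\tilde\Phi_{q/\varsigma}(0)-C\eps^{3n}L-C\le\Phi_q(0)\le
\varsigma^{-1}\tilde\Phi_{\varsigma q}(0)+C\eps^{3n}L+C .
\]
An incomplete last cell is removed by H\"older's inequality as well, since
by~(\ref{gron}) it changes $\ln|\Psi|$ by a variable whose exponential moments
are bounded independently of $L$. We insert~(\ref{ideal}) and let first
$L\to\infty$, then $\eps\to0$, and finally $\varsigma\to1$ and, at the higher
edges, $\Delta\to0$. This completes the proof of~(\ref{main})
and~(\ref{mainlog}).

\medskip

As an application, consider the long-range correlator studied
in~\cite{Tes02},
\[
\chi_2(x)=\sigma_2\,\frac{\sin(2k_cx)}{x},
\]
for which $S=\pi\sigma_2$ inside the band. All our assumptions hold, and no
exponential damping of the correlator is needed. For $k_c<k<2k_c$ we have
$T_2=2/(p_1p_2)$, and~(\ref{cn}) gives
\begin{equation}
\lambda\sim\frac{\pi\sigma_2^2}{32k^4}
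\left[\frac{2k_c-k}{k_c(k-k_c)}+\frac2k\ln\frac{k_c}{k-k_c}\right]\eps^4 .
\label{quartic}
\end{equation}
This agrees with the fourth-order expression of~\cite{Tes02}, because the
integral $\int_0^\infty\mathrm{si}^2(2k_cx)\cos(2kx)\,dx$ that appears there
equals $(\pi/4k)\ln(1+k/k_c)$ in this range. That expression is thus proved to
be the true asymptotic value. At the second edge, where~(\ref{quartic})
vanishes, we find
\begin{equation}
\lambda(2k_c)\sim\frac{\pi\sigma_2^3}{2048\,k_c^8}\;\eps^6\ln\frac1\eps .
\label{second}
\end{equation}
For every larger $k$ we have $\lambda\sim c_n(k)\eps^{2n}$ with
$0<c_n(k)<\infty$.

The origin of the logarithm can be seen in~(\ref{varxi}). Forward scattering
broadens the backscattering resonance into a Lorentzian of width of order
$\eps^2$. Its tail $\eps^2/p^2$ overlaps the spectrum of double scattering,
which vanishes linearly at its end point. At the higher edges the
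corresponding spectrum vanishes at least quadratically, and no logarithm
arises.

The result also describes transport. The transmission coefficient
$\mathcal T$ of a sample between clean leads satisfies
$4/\mathcal T=2+|\Psi_1|^2+|\Psi_2|^2$, where $\Psi_1$ and $\Psi_2$ start from
orthonormal initial values. For every $j>0$, the moment $\av{\mathcal T^{-j}}$
therefore grows with the length at the rate $2j(j+1)\lambda\,[1+o(1)]$.

In conclusion, the passage from quadratic to quartic scaling is the first of
infinitely many changes in the growth of the moments. Beyond it, all positive
moments are governed to leading order by one parameter, given by~(\ref{main})
and~(\ref{mainlog}), although the potential has no independence at any
distance. Our statements concern fixed $k>k_c$ and fixed $q>0$. They do not
cover the first edge, negative moments or non-Gaussian potentials, and for the
typical exponent they give only the upper bound $\lambda\,[1+o(1)]$, through
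Jensen's inequality.

\begin{thebibliography}{99}

\bibitem{Mou98} F.~A.~B.~F. de Moura and M.~L. Lyra, Phys. Rev. Lett.
\textbf{81}, 3735 (1998).

\bibitem{Izr99} F.~M. Izrailev and A.~A. Krokhin, Phys. Rev. Lett.
\textbf{82}, 4062 (1999).

\bibitem{Izr12} F.~M. Izrailev, A.~A. Krokhin and N.~M. Makarov, Phys. Rep.
\textbf{512}, 125 (2012); arXiv:1110.1762.

\bibitem{Kuh00} U.~Kuhl, F.~M. Izrailev, A.~A. Krokhin and
H.-J. St\"ockmann, Appl. Phys. Lett. \textbf{77}, 633 (2000).

\bibitem{Bil08} J.~Billy \emph{et al.}, Nature \textbf{453}, 891 (2008).

\bibitem{Tes02} L.~Tessieri, arXiv:cond-mat/0206165; see also J. Phys. A
\textbf{35}, 9585 (2002).

\bibitem{Gur09} E.~Gurevich and O.~Kenneth, Phys. Rev. A \textbf{79}, 063617
(2009); arXiv:0901.3125.

\bibitem{Lug09} P.~Lugan \emph{et al.}, Phys. Rev. A \textbf{80}, 023605
(2009); arXiv:0902.0107.

\bibitem{Van25} C.~Vanoni, J.~Karcher, M.~C. Rechtsman, B.~L. Altshuler,
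P.~J. Steinhardt and S.~Torquato, arXiv:2509.13502.

\bibitem{Yua26} S.~Yuan, C.~Vanoni and S.~Torquato, arXiv:2610.02501.

\bibitem{And80} P.~W. Anderson, D.~J. Thouless, E.~Abrahams and D.~S. Fisher,
Phys. Rev. B \textbf{22}, 3519 (1980).

\bibitem{Tex20} C.~Texier, EPL \textbf{131}, 17002 (2020); arXiv:1910.01989.

\bibitem{Gur11} E.~Gurevich and A.~Iomin, Phys. Rev. E \textbf{83}, 011128
(2011); arXiv:1012.5418.

\bibitem{Din75} E.~I. Dinaburg and Ya.~G. Sinai, Funct. Anal. Appl.
\textbf{9}, 279 (1975).

\bibitem{Jan97} S.~Janson, \emph{Gaussian Hilbert Spaces} (Cambridge
University Press, 1997).

\bibitem{You36} L.~C. Young, Acta Math. \textbf{67}, 251 (1936).

\bibitem{Tal96} M.~Talagrand, Geom. Funct. Anal. \textbf{6}, 587 (1996).

\bibitem{Fey04} D.~Feyel and A.~S. \"Ust\"unel, Probab. Theory Relat. Fields
\textbf{128}, 347 (2004).

\bibitem{Bob99} S.~G. Bobkov and F.~G\"otze, J. Funct. Anal. \textbf{163}, 1
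(1999).

\bibitem{Her83} M.~R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).

\bibitem{Avi15} A.~Avila, Acta Math. \textbf{215}, 1 (2015).

\end{thebibliography}

\end{document}
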